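\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist{leftmargin=.4in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\rr}{\mathbf r}
\newcommand{\ww}{\mathbf w}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Generic mutation cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Neville constructed mutation cycles of length $n+4k$ on $n$-vertex quivers that depend on $\binom n2$ free parameters. We prove a structure theorem for all mutation cycles with this many parameters. For every quiver outside a hypersurface, such a cycle is a power of a reddening sequence. That sequence mutates each vertex an odd number of times and is the only simple cycle in the mutation graph. Consequently, for $n\ge4$, the lengths of fully generic simple mutation cycles are exactly $n,n+2,n+4,\dots$.
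\end{abstract}

\maketitle

\section{Introduction}

A quiver on $n$ vertices is described by $\binom n2$ integers $b_{ij}$, and asking a given sequence of mutations to return the quiver to itself imposes $\binom n2$ equations on them. One might therefore expect mutation cycles to occur only for special arrow multiplicities. There are, however, many \emph{fully generic} mutation cycles, shared by a family of quivers with $\binom n2$ free integer parameters. The work closest to ours is the following.
\begin{itemize}
\item S.~Fomin and S.~Neville \cite[Theorem~1.1]{FN} constructed fully generic simple cycles of length $n+4k$, for all $n\ge4$ and $k\ge1$, which cannot be paved by cycles of length $\le4k$. They conjectured that each is the only cycle in its mutation graph. They also found other fully generic cycles, some in mutation classes with no sinks or sources.
\item T.~Ervin and S.~Neville \cite{EN} obtained mutation cycles from reddening sequences of triangular extensions. Their construction includes the long cycles of~\cite{FN}.
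\item Y.~Li and H.~Zhu \cite{LZ} proved the Fomin--Neville conjecture for all~$n$, and more generally for a subfamily of the Ervin--Neville construction.
\end{itemize}
These results concern particular constructions. Our main result goes in the converse direction and applies to every mutation sequence.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\ii$ be a sequence of elements of $[1,n]$. There is a nonzero polynomial $f_\ii$ in $\binom n2$ variables with the following property. If $\ii$ is a mutation cycle based at an $n$-vertex quiver~$Q$ and $f_\ii(B(Q))\ne0$, then $Q$ has a reddening sequence~$\rr$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rr$ is a simple mutation cycle based at~$Q$, and $\ii=\rr^d$ for some integer $d\neq0$;
\item every vertex occurs in $\rr$ an odd number of times;
\item $\rr$ is the only simple cycle in the mutation graph of~$Q$;
\item the quivers on $\rr$ are pairwise non-isomorphic, even allowing reversal of all arrows, and the cluster modular group of $Q$ is infinite cyclic, generated by~$\rr$.
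\end{enumerate}
\end{theorem}

No nonzero polynomial vanishes on a fully generic family. So every fully generic cycle is, generically, a power of the Donaldson--Thomas transformation, and the non-paving statement of \cite{FN} holds for all fully generic simple cycles in its strongest form. We also obtain the exact range of lengths.

\begin{corollary}\label{cor:lengths}
Let $n\ge4$. A fully generic simple mutation cycle of length~$N$ on $n$-vertex quivers exists if and only if $N\ge n$ and $N\equiv n\pmod 2$. Every fully generic mutation cycle, simple or not, mutates every vertex.
\end{corollary}

The examples needed for the ``if'' part are instances of the construction in~\cite{EN}; what is new is that no other length occurs. The last assertion explains, for generic cycles, the observation in \cite{FN} that none of the long cycles found there has a frozen vertex. The hypersurface in Theorem~\ref{thm:main} cannot be omitted: the oriented triangle with weights $2,2,2$ lies on the mutation cycle $(1,2)$.

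We deduce Theorem~\ref{thm:main} from a statement about a single quiver. Call a mutation cycle based at $Q$ \emph{stable} if all weights along it are nonzero and its mutation sequence fixes every real skew-symmetric matrix sufficiently close to~$B(Q)$.

\begin{theorem}\label{thm:stable}
Let $n\ge3$, and let $\ii$ be a stable mutation cycle based at~$Q$ along which all weights are at least~$3$. Then $Q$ has a reddening sequence $\rr$ satisfying \textup{(a)--(c)} of Theorem~\ref{thm:main}.
\end{theorem}

We do not know whether $3$ can be lowered to~$2$ here, or whether every reddening sequence passing only through quivers with weights $\ge2$ is stable. We also do not give an explicit list of the generic cycles.

Section~\ref{sec:background} fixes conventions. In Section~\ref{sec:free}, we turn stability into an identity in a free group. In Section~\ref{sec:shift}, we let that group act by spherical twists and conclude that a stable cycle realizes a nonzero power of the shift functor of the cluster category. In Section~\ref{sec:root}, we show that the shift itself is then realized by mutations. These three sections are the core of the paper. Section~\ref{sec:unique} supplies uniqueness, and Section~\ref{sec:proofs} completes the proofs.

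Several ingredients are borrowed. The description of mutation by partial conjugations appears in \cite{BM,GM}, and its relation to transvections and twists in \cite{GS,KY}. Section~\ref{sec:root} adapts the growth argument of \cite[Theorem~9.1]{FN} and the divisibility argument of \cite{BFZ}. The valuations in Section~\ref{sec:unique} are suggested by the deep points of~\cite{CGSS}, and the centrality of the Donaldson--Thomas transformation used there is known~\cite{GS,Mu}.

\section{Mutations and reddening sequences}\label{sec:background}

Our quivers have vertex set $[1,n]=\{1,\dots,n\}$ and are compared as labeled graphs. The entry $b_{ij}$ of $B(Q)$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. The numbers $|b_{ij}|$, $i\ne j$, are the \emph{weights}; they are \emph{large} if all are $\ge2$. We put $[x]_+=\max(x,0)$.

A mutation sequence $\ii=(k_1,\dots,k_N)$ is read from left to right, and $Q^{(t)}$ is the result of applying its first $t$ terms to~$Q$. We write $\ii^{-1}$ for the reversed sequence and form products by concatenation.

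\begin{definition}
A nonempty sequence $\ii$ is a \emph{mutation cycle} based at $Q$ if $Q^{(N)}=Q$, $k_1\ne k_2\ne\cdots\ne k_N\ne k_1$, and no isolated vertex is mutated. It is \emph{simple} if $Q^{(1)},\dots,Q^{(N)}$ are distinct. It is \emph{fully generic} \cite[Definition~8.12]{FN} if it is a mutation cycle based at each member of a family of quivers parametrized by $\ZZ_{\ge0}^{\binom n2}$ through an integer polynomial map with an integer polynomial inverse. A \emph{fully generic simple} cycle is one that is simple for each member.
\end{definition}

The \emph{mutation graph} has the quivers mutation equivalent to $Q$ as vertices and single mutations as edges. If all these quivers have large weights, the graph has no loops. Closed walks at~$Q$, modulo cancellation of equal adjacent terms, then form a free group~$\pi_1(Q)$.

\begin{definition}
For $i\ne j$, the \emph{winding number} of a sequence $\ii$ applied to $Q$ is
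\[
w_{ij}(\ii)=\sum_{t:\,k_t=i}\sgn b_{ij}(Q^{(t-1)}).
\]
It is additive under concatenation of walks and changes sign under reversal. So it defines a homomorphism $\pi_1(Q)\to\ZZ$.
\end{definition}

We use principal coefficients \cite{FZ}: for each $i$, add a frozen vertex $i'$ carrying a variable~$y_i$, and an arrow $i\to i'$. In any seed, let $\hat y_k$ be the product of the variables at the heads of the arrows leaving~$k$, divided by the product of the variables at the tails of the arrows entering~$k$. Thus $\hat y_k$ is $\prod_jx_j^{b_{kj}}$ times a Laurent monomial in the~$y_i$, and these $n$ monomials are multiplicatively independent. Mutation at $k$ gives
\begin{equation}\label{eq:mut}
x_kx_k'=M(1+\hat y_k),\qquad \hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\bigl(1+\hat y_k^{\,\sgn b_{kj}}\bigr)^{b_{kj}}\quad(j\ne k),
\end{equation}
where $M$ is the denominator of~$\hat y_k$.

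\begin{theorem}[{\cite[Theorem~9.1]{FN}}]\label{thm:noseed}
A mutation cycle whose quivers all have large weights does not return to its initial labeled cluster, for any choice of coefficients.
\end{theorem}

Hence, if the entire mutation class has large weights, two closed walks at $Q$ that produce the same labeled cluster are equal in~$\pi_1(Q)$.

A sequence is \emph{reddening} if the $g$-vectors of its final cluster are $-e_1,\dots,-e_n$ in some order. It has \emph{trivial permutation} if the variable at vertex $a$ has $g$-vector $-e_a$ for every~$a$. Fix a nondegenerate potential on $Q$ over~$\mathbb C$, with Jacobian algebra~$J$ and simple modules~$S_i$. We take modules on the side for which $\dim\operatorname{Ext}^1(S_j,S_k)=[b_{jk}]_+$. The following facts are known.
\begin{enumerate}[label=(R\arabic*)]
\item A reddening sequence $\rr$ with trivial permutation returns $Q$ to itself \cite[Proposition~2.10]{BDP}. For any sequence~$\ww$, the sequence $\ww^{-1}\rr\ww$ is then reddening for the quiver obtained from $Q$ by~$\ww$ \cite[Theorem~3.2.1]{Mu}.
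\item A cluster variable with $g$-vector $-e_a$ equals $z_a=x_a^{-1}F_a(\hat y)$ in the initial seed. Here $F_a(y)=\sum_\alpha\chi(\Gr_\alpha I_a)\,y^\alpha$, where $I_a$ is the injective hull of~$S_a$ and $\Gr_\alpha$ is the variety of submodules of dimension vector~$\alpha$ \cite[Theorem~5.1 and \S10]{DWZ}.
\end{enumerate}

\section{Stable cycles}\label{sec:free}

Fix $\ii=(k_1,\dots,k_N)$. A \emph{pattern} is a choice of sets $E_t\subseteq[1,n]\setminus\{k_t\}$ for $1\le t\le N$. The pattern of a quiver $Q$ is given by $E_t=\{j: b_{jk_t}(Q^{(t-1)})>0\}$, and likewise for a real skew-symmetric matrix.

Let $\xi_{ij}$ ($i<j$) be indeterminates, with $\xi_{ji}=-\xi_{ij}$ and $\xi_{ii}=0$. Give $\ZZ[\xi]^n$ the skew form $\omega(e_i,e_j)=\xi_{ij}$. The free group $F$ on $\gamma_1,\dots,\gamma_n$ acts on it, preserving~$\omega$, by
\[
\gamma_k(u)=u+\omega(u,e_k)\,e_k .
\]
Given a pattern, define $g_j^{(t)}\in F$ by $g_j^{(0)}=1$ and, with $k=k_t$,
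\begin{equation}\label{eq:words}
g_j^{(t)}=
\begin{cases}
g_k^{(t-1)}\gamma_k\bigl(g_k^{(t-1)}\bigr)^{-1}g_j^{(t-1)}&\text{if }j\in E_t,\\
g_j^{(t-1)}&\text{otherwise.}
\end{cases}
\end{equation}
Let $m_j^{(t)}$ count the occurrences of $j$ among $k_1,\dots,k_t$. Put
\[
v_j^{(t)}=(-1)^{m_j^{(t)}}g_j^{(t)}e_j,\qquad
\beta_{ij}^{(t)}=\omega\bigl(v_i^{(t)},v_j^{(t)}\bigr)\in\ZZ[\xi].
\]

\begin{lemma}\label{lem:beta}
If $B$ has the given pattern, then its $t$-th mutation has entries $\beta^{(t)}_{ij}(B)$. Moreover,
\[
\beta_{ij}^{(t)}=(-1)^{m_i^{(t)}+m_j^{(t)}}\xi_{ij}+(\text{terms of degree}\ge2).
\]
\end{lemma}

\begin{proof}
The element $g_k\gamma_kg_k^{-1}$ acts by $u\mapsto u+\omega(u,v_k)v_k$. So step $t$ replaces $v_k$ by $-v_k$, and $v_j$ by $v_j+\beta_{jk}v_k$ for $j\in E_t$. This negates each $\beta_{jk}$, adds $\beta_{jk}\beta_{kl}$ to $\beta_{jl}$ when $j\in E_t$ and $l\notin E_t\cup\{k\}$, and otherwise changes nothing beyond what skew-symmetry requires. That is the rule of matrix mutation. The second claim holds because $F$ acts trivially modulo the~$\xi_{ij}$.
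\end{proof}

If all weights along $\ii$ are nonzero, the pattern is constant near~$B(Q)$. The cycle is then stable if and only if
\begin{equation}\label{eq:identity}
\beta^{(N)}_{ij}=\xi_{ij}\quad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $\ii$ be a stable cycle. Then there are $g\in F$ and integers $a_i$ such that $g_i^{(N)}=g\gamma_i^{a_i}$ for all~$i$. Furthermore, $m_i^{(N)}+2a_i=w_{ij}(\ii)$ for all $j\ne i$.
\end{lemma}

\begin{proof}
We drop the superscript~$(N)$. For $i\ne j$, write $g_i^{-1}g_j=\gamma_i^{p}h\gamma_j^{q}$, where $h=\gamma_{l_1}^{c_1}\cdots\gamma_{l_r}^{c_r}$, all $c_s\ne0$, and $i\ne l_1\ne\cdots\ne l_r\ne j$. Then $\beta_{ij}=\pm\omega(e_i,he_j)$. If $r\ge1$, the top-degree part of this polynomial is
\[
\pm c_1\cdots c_r\,\xi_{il_1}\xi_{l_1l_2}\cdots\xi_{l_rj}\ne0,
\]
of degree $r+1\ge2$, contradicting~\eqref{eq:identity}. Hence $g_i^{-1}g_j\in\langle\gamma_i\rangle\langle\gamma_j\rangle$.

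Write $g_1^{-1}g_2=\gamma_1^p\gamma_2^q$ and set $g=g_1\gamma_1^p$. Then $g^{-1}g_j\in\langle\gamma_j\rangle$ for $j=1,2$. For $j\ge3$, we get
$g^{-1}g_j\in\langle\gamma_1\rangle\langle\gamma_j\rangle\cap\langle\gamma_2\rangle\langle\gamma_j\rangle=\langle\gamma_j\rangle$.

By \eqref{eq:words}, the exponent sum of $\gamma_i$ in $g_i$ is~$0$. In $g_j$ ($j\ne i$), it is the number of $t$ with $k_t=i$ and $j\in E_t$. So this number equals $-a_i$. It counts the negative terms among the $m_i$ signs that add up to~$w_{ij}(\ii)$.
\end{proof}

\section{The shift functor}\label{sec:shift}

Let $\Gamma$ be the complete Ginzburg dg algebra of $Q$ with its nondegenerate potential, so that $H^0\Gamma=J$. Let $P_1,\dots,P_n$ be the indecomposable summands of~$\Gamma$. The cluster category $\CC$ is the idempotent completion of the quotient of $\per\Gamma$ by the objects of finite-dimensional total cohomology. We use the following facts; see \cite[\S\S2--4]{KY}, \cite[\S7]{Ke} and~\cite{P1,P2}.
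\begin{enumerate}[label=(C\arabic*)]
\item For $j\ne k$, the graded space $\Hom^\bullet(S_j,S_k)$ has dimension $[b_{jk}]_+$ in degree~$1$, dimension $[b_{kj}]_+$ in degree~$2$, and is zero otherwise. Each $S_k$ is $3$-spherical. Its inverse spherical twist $\theta_k$ is an autoequivalence of $\per\Gamma$, with triangles
\[
\theta_k(Z)\to Z\to\Hom^\bullet(Z,S_k)^*\otimes S_k\to\theta_k(Z)[1].
\]
In particular, $\theta_k(S_k)\cong S_k[2]$, and $\theta_k(Z)\cong Z$ in~$\CC$.
\item A mutation sequence gives equivalences $\per\Gamma^{(t)}\to\per\Gamma$, where $\Gamma^{(t)}$ belongs to the mutated quiver with potential. Let $P_j^{(t)}$ and $S_j^{(t)}$ be the images of its summands and simples. Step~$t$, with $k=k_t$, replaces $P_k$ by the cone of a map $P_k\to\bigoplus_jP_j^{[b_{jk}]_+}$. It replaces $S_k$ by $S_k[1]$, and $S_j$ by its inverse twist along $S_k$ when $b_{jk}>0$. The other $P_j$ and $S_j$ are unchanged.
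\item Up to isomorphism, $P_i$ is the only perfect module $P$ such that $\Hom^\bullet(P,S_j)$ is $\mathbb C$ in degree~$0$ for $j=i$ and zero for $j\ne i$. (Every perfect module has a minimal model \cite[Lemma~2.14]{P1}.)
\item The image $T_j^{(t)}$ of $P_j^{(t)}$ in $\CC$ determines the cluster variable~$x_j^{(t)}$. Its index with respect to $T=\bigoplus_j T_j^{(0)}$ is the $g$-vector of that variable.
\end{enumerate}
Here the \emph{index} of $Y$ with respect to $U=\bigoplus_j U_j$ is $\ind Y=[U']-[U'']\in\ZZ^n$, where $U''\to U'\to Y\to U''[1]$ is a triangle with $U',U''\in\operatorname{add}U$. We abbreviate $T_j=T_j^{(0)}$.

\begin{theorem}\label{thm:shift}
Let $\ii$ be a stable cycle whose quivers have large weights. Then the numbers $w_{ij}(\ii)$ have a common value $d\ne0$, the algebra $J$ is finite-dimensional, and $T_i^{(N)}\cong T_i[d]$ for all~$i$.
\end{theorem}

\begin{proof}
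Let $F$ act on isomorphism classes of objects of $\per\Gamma$ by $\gamma_k\mapsto\theta_k$. The triangle in (C1) is carried along by autoequivalences and is unaffected by shifting~$S_k$. So the inverse twist along $h(S_k)[m]$ acts as $h\gamma_kh^{-1}$, for any $h\in F$. Comparing (C2) with~\eqref{eq:words} gives
\[
S_i^{(t)}\cong g_i^{(t)}(S_i)[m_i^{(t)}].
\]
By Lemma~\ref{lem:inner}, $S_i^{(N)}\cong g(S_i)[d_i]$, where $d_i=m_i^{(N)}+2a_i=w_{ij}(\ii)$. Since $Q^{(N)}=Q$, the spaces $\Hom^\bullet(S_i^{(N)},S_j^{(N)})$ and $\Hom^\bullet(S_i,S_j)$ are nonzero and concentrated in the same single degree. Therefore all $d_i$ have a common value~$d$.

Now (C3) gives
\begin{equation}\label{eq:P}
P_i^{(N)}\cong g(P_i)[d],
\end{equation}
so $T_i^{(N)}\cong T_i[d]$. If $d=0$, the cycle returns to its initial cluster by~(C4), contradicting Theorem~\ref{thm:noseed}.

The reversed cycle is stable and has winding number~$-d$. To prove that $\dim J<\infty$, we may therefore assume $d<0$. By (C2) and induction, $P_i^{(N)}$ has no cohomology in positive degrees. So \eqref{eq:P} gives $H^0(g(P_i))=0$. A twist changes cohomology only by finite-dimensional spaces, so $H^0(P_i)$ is finite-dimensional.
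\end{proof}

\section{Taking a root}\label{sec:root}

Throughout this section, $\ii$ is a stable cycle with all weights $\ge3$, and $d$ is as in Theorem~\ref{thm:shift}. Extend $(k_t)$ periodically to $t\in\ZZ$, and mutate in both directions to define $T^{(t)}=\bigoplus_jT_j^{(t)}$ for all~$t$.

\begin{theorem}\label{thm:root}
There is an integer $u$ such that $T^{(u)}\cong T[1]$.
\end{theorem}

Since $J$ is finite-dimensional, $\CC$ is Hom-finite and $2$-Calabi--Yau, and each object $U=\bigoplus_jU_j$ obtained from $T$ by mutations is cluster-tilting \cite{Am,KY}. Mutation of cluster-tilting objects is intrinsic to $\CC$ \cite{IY}, so it commutes with the shift. In particular,
\begin{equation}\label{eq:periodic}
T_j^{(t+N)}\cong T_j^{(t)}[d].
\end{equation}
We compare the two \emph{lines} $\LL=(T^{(t)})_{t\in\ZZ}$ and $\LL[1]=(T^{(t)}[1])_{t\in\ZZ}$. The lemmas below are stated for~$\LL$. They also hold for $\LL[1]$, by shifting, and with the direction of $t$ reversed.

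Put $\ext(Y,Z)=\dim\Hom(Y,Z[1])$; this is symmetric in $Y$ and~$Z$. For $U$ as above, with seed $(x,\hat y)$ and matrix $(b_{jk})$, let $M_Y=\Hom(U,Y[1])$. This $\operatorname{End}(U)$-module has dimension vector $(\ext(Y,U_j))_j$ and vanishes only if $Y\in\operatorname{add}U$. Write $\hom$ for the dimension of a space of module maps. We need three more known facts, valid for all $Y,Z\in\CC$, with indices taken with respect to~$U$.
\begin{enumerate}[label=(C\arabic*),start=5]
\item $(\ind Y+\ind Y[1])_j=\sum_kb_{jk}\ext(Y,U_k)$ \cite[\S3]{Pa}.
\item $\ext(Y,Z)=\hom(M_Y,M_Z)+\hom(M_Z,M_Y)+\ind Y\cdot\dv M_Z+\ind Z\cdot\dv M_Y$ \cite[\S4]{P2}.
\item Up to a Laurent monomial in the $y_i$, the function
\[
X_Y=x^{\ind Y}\sum_\alpha\chi(\Gr_\alpha M_Y)\,\hat y^{\alpha}
\]
is unchanged when $U$ and its seed are mutated; see \cite[Lemma~5.2]{DWZ} and \cite[\S4]{P2}.
\end{enumerate}

Given an object $A$, let $\nu=\ext(A,-)$, and let $\|U\|_\nu=\max_j\nu(U_j)$. Step $t$ exchanges one summand, with label $k=k_t$. Let $\nu^-$ and $\nu^+$ be the values of $\nu$ on the old and the new summand, and let $\nu_j$ ($j\ne k$) be its values on the others. The two exchange triangles have middle terms $\bigoplus_jU_j^{[\pm b_{jk}]_+}$. Their long exact sequences give $\sum_j[\pm b_{jk}]_+\nu_j\le\nu^-+\nu^+$. As the weights are at least~$3$,
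\begin{equation}\label{eq:convex}
3\nu_j\le\nu^-+\nu^+\quad(j\ne k),\qquad\quad 3\sum_{j\ne k}\nu_j\le2(\nu^-+\nu^+).
\end{equation}
We say that step $t$ \emph{rises} if $\nu^+>\nu^-$, and \emph{falls} if $\nu^+<\nu^-$.

\begin{lemma}\label{lem:rise}
Suppose that step $t$ rises. Then $\|T^{(t)}\|_\nu=\nu^+>\|T^{(t-1)}\|_\nu$, and step $t+1$ rises. Moreover, the value of $\nu$ on the summand created at step $t+1$ exceeds the sum of its values on the other summands of~$T^{(t+1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, $\nu_j<\frac23\nu^+$ for $j\ne k_t$, which gives the first claim. Let $c$ and $c'$ be the old and new values at step $t+1$. Since $k_{t+1}\ne k_t$, we have $c<\frac23\nu^+$ and $c+c'\ge3\nu^+$. Hence $c'>\frac72c$. By \eqref{eq:convex}, the other values add up to at most $\frac23(c+c')<\frac67c'$.
\end{proof}

\begin{lemma}\label{lem:helly}
If every indecomposable summand of a cluster-tilting object $V$ occurs in some member of~$\LL$, then $V$ is a member of~$\LL$.
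\end{lemma}

\begin{proof}
Suppose that a summand $Y$ is removed at step~$t$. This step rises for $\nu=\ext(Y,-)$, and so do all later steps. Thus $\ext(Y,Z)>0$ for each $Z$ created at step $t$ or later. It follows that the times at which $Y$ occurs form an interval, and that the intervals of $Y$ and $Z$ meet whenever $\ext(Y,Z)=0$. The intervals of the summands of $V$ therefore meet pairwise, so they have a common point.
\end{proof}

\begin{lemma}\label{lem:window}
For every $K$, there are objects $A$ and $A'$ such that, on both $\LL$ and $\LL[1]$, all steps $t$ with $|t|\le K$ rise for $\ext(A,-)$ and fall for $\ext(A',-)$.
\end{lemma}

\begin{proof}
Take $\nu=\ext(T,-)$, and suppose that on one of the lines no step $t\ge0$ rises. The sum of the values of $\nu$ is then eventually constant, so eventually $\nu^+=\nu^-$ at each step. Applying \eqref{eq:convex} to two consecutive such steps shows that all values are zero. Then all $n$ summands of $T$ occur in two consecutive members of the line, which is impossible.

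By Lemma~\ref{lem:rise}, all steps $t\gg0$ therefore rise. Symmetrically, all steps $t\ll0$ fall. By \eqref{eq:periodic}, we can take $A=T[-md]$ and $A'=T[md]$ with $m$ large.
\end{proof}

\begin{lemma}\label{lem:monomial}
If a monomial $\prod_jx_j^{c_j}$ occurs in the expansion of $X_Y$ in the seed of~$U$, then $\ext(A,Y)\ge\sum_jc_j\ext(A,U_j)$ for every~$A$.
\end{lemma}

\begin{proof}
There is a submodule $L\subseteq M_Y$, of some dimension vector $\alpha$, such that $c_j=(\ind Y)_j+\sum_k\alpha_kb_{kj}$. The triangle defining $\ind A[1]$ gives a projective presentation of~$M_A$. The triangle defining $\ind A$ gives an injective copresentation of~$M_A$. Hence
\begin{align*}
\hom(M_A,M_Y)&\ge\hom(M_A,L)\ge\ind A[1]\cdot\alpha,\\
\hom(M_Y,M_A)&\ge\hom(M_Y/L,M_A)\ge-\ind A\cdot(\dv M_Y-\alpha).
\end{align*}
Substituting into (C6), we get
\[
\ext(A,Y)\ge\ind Y\cdot\dv M_A+(\ind A+\ind A[1])\cdot\alpha .
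\]
By (C5), the right-hand side is $\sum_jc_j\ext(A,U_j)$.
\end{proof}

The coefficient of $\hat y^0$ in $X_Y$ is~$1$, and the $\hat y_k$ are algebraically independent over the field generated by the~$x_j$. So $x^{\ind Y}$ occurs in~$X_Y$. Let $\delta_j(U)$ be minus the smallest exponent of $x_j$ in the expansion of $X_Y$ in the seed of~$U$.

\begin{lemma}\label{lem:poles}
Let $U'$ be the mutation of $U$ at~$k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The largest exponent of $x_k$ in $X_Y$ is $\delta_k(U')$, and $\delta_j(U')=\delta_j(U)$ for $j\ne k$.
\item $\delta_k(U)+\delta_k(U')\ge|b_{jk}|\,\delta_j(U)$ for $j\ne k$.
\item If $\ext(Y,Y)=0$ and $Y\notin\operatorname{add}U$, then $\delta_j(U)>0$ for some~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_k=x_kx_k'$ be the exchange binomial. It is not divisible by any~$x_j$. Writing $X_Y=\sum_mc_mx_k^m=\sum_mc_mp_k^m(x_k')^{-m}$ proves~(a). It also shows, by (C7), that $p_k^{-m}$ divides $c_m$ when $m<0$.

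Suppose $\delta_j=\delta_j(U)>0$. Applying this divisibility at the vertex~$j$, we see that the coefficient of $x_j^{-\delta_j}$ is a nonzero multiple of~$p_j^{\delta_j}$. Its largest and smallest exponents of $x_k$ thus differ by at least $|b_{jk}|\delta_j$. This proves~(b), which is trivial if $\delta_j\le0$.

In (c), fact (C6) gives $\ind Y\cdot\dv M_Y=-\hom(M_Y,M_Y)<0$. So $\ind Y$ has a negative entry.
\end{proof}

\begin{lemma}\label{lem:valley}
Let $Y$ be an indecomposable object with $\ext(Y,Y)=0$ that occurs in no member of~$\LL$. There is an integer $p$ with the following property. If steps $p-1$ and $p$ rise for $\nu=\ext(A,-)$, and steps $p+1$ and $p+2$ fall for $\nu'=\ext(A',-)$, then
\[
\nu(Y)\ge\|T^{(p)}\|_\nu\qquad\text{and}\qquad\nu'(Y)\ge\|T^{(p)}\|_{\nu'},
\]
and at least one of these inequalities is strict.
\end{lemma}

\begin{proof}
Choose $p$ minimizing $\sum_j[\delta_j(T^{(p)})]_+$. Put $\delta_j=\delta_j(T^{(p)})$, $l=k_p$, and $h=\delta_l(T^{(p-1)})$. By minimality and Lemma~\ref{lem:poles}(a), $[\delta_l]_+\le[h]_+$. If $\delta_j>0$ for some $j\ne l$, then Lemma~\ref{lem:poles}(b) gives $3\delta_j\le\delta_l+h\le2[h]_+$. In view of Lemma~\ref{lem:poles}(c), we conclude that
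\[
h\ge1,\qquad\delta_j\le h-1\ \text{ for all }j\ne l,
\]
and that $h\ge2$ unless $l$ is the only index with $\delta_l>0$.

Apply Lemma~\ref{lem:monomial} to a monomial in which $x_l$ has its largest exponent~$h$. With $\nu_j=\nu(T^{(p)}_j)$, we obtain
\[
\nu(Y)\ge h\nu_l-(h-1)\sum_{j\ne l}\nu_j=\nu_l+(h-1)\Bigl(\nu_l-\sum_{j\ne l}\nu_j\Bigr).
\]
By Lemma~\ref{lem:rise}, $\nu_l=\|T^{(p)}\|_\nu$ and the last parenthesis is positive. This proves the first inequality. It is strict unless $k_p$ is the only index with positive~$\delta_j$. Symmetrically, the second inequality holds, and is strict unless $k_{p+1}$ is the only such index. Since $k_p\ne k_{p+1}$, one of them is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Suppose that $T[1]$ is not a member of~$\LL$. By Lemma~\ref{lem:helly}, it has a summand $Y$ occurring in no member of~$\LL$. Let $p$ be given by Lemma~\ref{lem:valley}.

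If $T^{(p)}$ is a member of $\LL[1]$, define $q$ by $T^{(p)}\cong T^{(q)}[1]$. Otherwise $T^{(p)}$ has a summand occurring in no member of $\LL[1]$, and we let $q$ be given by Lemma~\ref{lem:valley} for that summand and that line.

Choose $\nu$ and $\nu'$ by Lemma~\ref{lem:window}, with $K=|p|+|q|+2$. Then
\[
\|T[1]\|_\nu\ge\nu(Y)\ge\|T^{(p)}\|_\nu\ge\|T^{(q)}[1]\|_\nu .
\]
The same chain holds for $\nu'$, and one of the two chains contains a strict inequality. In the chosen range of~$t$, the number $\|T^{(t)}[1]\|_\nu$ strictly increases and $\|T^{(t)}[1]\|_{\nu'}$ strictly decreases. The first chain thus gives $q\le0$, and the second gives $q\ge0$. So $q=0$ and both chains consist of equalities, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Call a mutation sequence \emph{heavy} if, at each step, the mutated vertex is joined to every other vertex by at least two arrows.

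\begin{theorem}\label{thm:unique}
Let $n\ge2$, and let $\rr$ be a heavy reddening sequence for~$Q$. Then $\rr$ has trivial permutation, all quivers mutation equivalent to $Q$ have large weights, and $\pi_1(Q)\cong\ZZ$. In particular, the mutation graph has exactly one simple cycle.
\end{theorem}

\begin{lemma}\label{lem:heavy}
Under these assumptions, $\rr$ has trivial permutation and $Q$ has large weights.
\end{lemma}

\begin{proof}
The final cluster consists of the variables $z_a$ of~(R2). Let $\sigma\ne\tau$ be vertices with $b_{\sigma\tau}=m\ge0$. The largest submodule of $I_a$ supported on $\{\sigma,\tau\}$ is zero if $a\notin\{\sigma,\tau\}$. Otherwise it is the injective hull of $S_a$ over the path algebra of this two-vertex subquiver. So setting $y_c=0$ for all $c\notin\{\sigma,\tau\}$ gives
\begin{equation}\label{eq:special}
F_\sigma\mapsto1+y_\sigma,\qquad F_\tau\mapsto1+y_\tau(1+y_\sigma)^m,\qquad F_c\mapsto1 .
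\end{equation}

Fix $\tau$, and put $u_\tau=1+\hat y_\tau$ in the initial seed. Use $x_1,\dots,x_n$, $u_\tau$, and the $y_c$ ($c\ne\tau$) as coordinates on the ambient field. Let $v$ be the monomial valuation with $v(x_\tau)=1$, $v(u_\tau)=2$, and value $0$ on the other coordinates. Then $v(y_\tau)=0$ as well. Setting some of the coordinates $y_c$ to zero in $z_a$ deletes monomials, so it cannot lower the valuation.

We claim that every seed along $\rr$ satisfies
\begin{equation}\label{eq:deep}
v(x_j)=0\ \ (j\ne\tau),\qquad 0<v(x_\tau)<v(1+\hat y_\tau).
\end{equation}
This holds initially. By \eqref{eq:mut}, mutation at $\tau$ replaces $v(x_\tau)$ by $v(1+\hat y_\tau)-v(x_\tau)$ and preserves $v(1+\hat y_\tau)$. For a mutation at $k\ne\tau$, exactly one term of the exchange binomial contains $x_\tau$, so $v(x_k')=0$. Also, $\hat y_\tau$ has valuation $0$ and is multiplied by a power of $1+\varepsilon$, where $v(\varepsilon)=|b_{k\tau}|\,v(x_\tau)\ge2v(x_\tau)$. This proves the claim.

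Thus the final variable at the vertex $\tau$ has positive valuation. For $a\ne\tau$, setting all $y_c$ ($c\ne\tau$) to zero turns $z_a$ into $x_a^{-1}$, so $v(z_a)\le0$. Hence that variable is $z_\tau$. As $\tau$ was arbitrary, the permutation is trivial.

Suppose that $b_{\sigma\tau}=1$. By \eqref{eq:special}, $z_\tau$ specializes to $x_\tau^{-1}(u_\tau+\hat y_\tau\hat y_\sigma)$. Since $v(\hat y_\sigma)=1$, this has valuation $0$, contradicting $v(z_\tau)>0$.

Finally, suppose that $b_{\sigma\tau}=0$. Replace the coordinate $y_\sigma$ by $u_\sigma=1+\hat y_\sigma$. Let $v$ now take the value $1$ on $x_\sigma,x_\tau,u_\sigma,u_\tau$ and $0$ on the other coordinates. All $y_i$ have valuation~$0$, and so does every variable in the cluster obtained by mutating at $\sigma$ and~$\tau$. By the Laurent phenomenon, $v\ge0$ on all cluster variables. By \eqref{eq:special}, $v(z_a)\le0$, so $v(z_a)=0$ for all~$a$.

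Now follow $\rr$ backwards. At most one variable in each cluster has positive valuation. Indeed, if $v(x_j)>0$ and we mutate at $k\ne j$, then $b_{jk}\neq0$, so the exchange binomial and the new variable have valuation~$0$. But the initial cluster has two variables of positive valuation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:heavy} and (R1), for each vertex $k$ the sequence $k\,\rr\,k$ is a heavy reddening sequence for the mutation of $Q$ at~$k$. By induction, the entire mutation class has large weights.

Let $\ww$ be a closed walk at~$Q$. Then $\ww^{-1}\rr\ww$ is a heavy reddening sequence for~$Q$. Like $\rr$, it produces the labeled cluster $(z_1,\dots,z_n)$. By Theorem~\ref{thm:noseed}, $\ww^{-1}\rr\ww=\rr$ in~$\pi_1(Q)$. Also $\rr\ne1$, because $\rr$ changes the cluster. A free group with nontrivial center is infinite cyclic.
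\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $d$ and $u$ be as in Theorems~\ref{thm:shift} and~\ref{thm:root}. Let $\rr$ be the sequence that leads along $\LL$ from $T$ to~$T^{(u)}$, backwards if $u<0$. The index of $T_a[1]$ is $-e_a$, so $\rr$ is a reddening sequence by~(C4). It is heavy, so Theorem~\ref{thm:unique} applies. In particular, $\rr$ is a closed walk, and it takes $T_a$ to $T_a[1]$ for every~$a$.

Since mutation commutes with the shift, $\rr^d$ takes $T_a$ to $T_a[d]$, as does~$\ii$. By (C4) and Theorem~\ref{thm:noseed}, $\ii=\rr^d$ in~$\pi_1(Q)$. Taking winding numbers gives $d=d\,w_{ij}(\rr)$. Therefore
\[
w_{ij}(\rr)=1\quad\text{for all }i\ne j.
\]
This is a sum of one sign for each occurrence of $i$ in~$\rr$, which proves~(b). It also shows that $\rr$ generates $\pi_1(Q)\cong\ZZ$.

The quiver $Q$ lies on a mutation cycle, hence on the unique simple cycle of the mutation graph. The walk $\rr$ has no equal adjacent terms and generates $\pi_1(Q)$, so it goes once around that cycle. Thus $\ii=\rr^d$ as sequences. This proves (a) and~(c).
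\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_\ii$ be the product, over the finitely many patterns for~$\ii$, of all the nonzero polynomials among
\[
\beta_{ij}^{(N)}-\xi_{ij},\qquad
\beta_{ij}^{(t)}-c,\qquad
\beta_{ij}^{(s)}\pm\beta_{kl}^{(t)},
\]
where $i\ne j$, $k\ne l$, $0\le s,t\le N$, and $c\in\{0,\pm1,\pm2\}$. Let $Q$ be as in the theorem. Any polynomial on this list that vanishes at $B(Q)$ is identically zero. By Lemma~\ref{lem:beta}, all weights along $\ii$ are therefore at least~$3$, and \eqref{eq:identity} holds. Theorem~\ref{thm:stable} gives (a)--(c).

Suppose that $b_{ij}(Q^{(s)})=\eta\,b_{\pi(i)\pi(j)}(Q^{(t)})$ for all $i,j$, where $\pi$ is a permutation and $\eta=\pm1$. Then $\beta^{(s)}_{ij}=\eta\,\beta^{(t)}_{\pi(i)\pi(j)}$ identically. Comparing linear terms shows that $\pi$ preserves every pair $\{i,j\}$, so $\pi$ is the identity. It also gives $\eta=\varepsilon_i\varepsilon_j$ for all $i\ne j$, where $\varepsilon_i=(-1)^{m_i^{(s)}+m_i^{(t)}}$. Multiplying over the three pairs in a triple, we get $\eta=1$. So $Q^{(s)}=Q^{(t)}$, which proves the first half of~(d).

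An element of the cluster modular group is given by a walk from $Q$ to a quiver~$Q'$, together with an isomorphism $Q'\cong Q$. This relabeling maps the mutation graph onto itself, so it preserves the unique simple cycle. Hence $Q'$ lies on that cycle, and by the previous paragraph the relabeling is trivial. In view of Theorem~\ref{thm:noseed}, the group is $\pi_1(Q)=\langle\rr\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lengths}]
A polynomial parametrization with a polynomial inverse has algebraically independent components. So a fully generic family contains a quiver at which $f_\ii$ is nonzero. By Theorem~\ref{thm:main}, $\ii=\rr^d$ mutates every vertex. If $\ii$ is simple, then $d=\pm1$, and its length is a sum of $n$ positive odd numbers.

Conversely, let $N=n+2m$ with $m\ge0$, and choose integers $q_{ij}\ge2$ for $1\le i<j\le n$. Let $R$ be the acyclic quiver on $[1,n-1]$ with $b_{ij}=q_{ij}$ for $i<j$. The sequence $\mathbf s=(1,\dots,n-1)$ is a heavy reddening sequence for~$R$, so the mutation class of $R$ has large weights. Mutate $R$ along the alternating sequence $\ww=(2,1,2,\dots)$ of length~$m$. Then add a sink $n$, with $q_{in}$ arrows $i\to n$, and call the result~$Q$. These quivers form a fully generic family, because a fixed mutation sequence acts on the quivers $R$ by a polynomial map with polynomial inverse \cite[Lemma~8.9]{FN}.

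By (R1) and the results on triangular extensions in \cite{CL} and \cite[\S\S2--3]{EN}, the sequence
\[
\ii=\ww^{-1}\,\mathbf s\,\ww\,n
\]
is reddening for~$Q$. The same results show that, before the last step, each entry $b_{jn}$ is the scalar product of $(q_{in})_i$ with a $c$-vector. Since $c$-vectors are nonzero and sign-coherent, $|b_{jn}|\ge2$. So $\ii$ is heavy. As $n\ge4$, its cyclically adjacent terms are distinct.

By Theorem~\ref{thm:unique}, $\ii$ is a mutation cycle, and it is a power of the unique simple cycle. The vertex $n$ occurs in it only once, so $\ii$ is simple. Its length is $n+2m$.
\end{proof}

\end{document}
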